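\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\hf}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}

\begin{document}

\title{The inverse radial Schr\"odinger problem with two arbitrary angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H_\nu\psi=-\psi''+(\nu^2-\frac14)x^{-2}\psi+q\psi$, $\psi(1)=0$, be the radial
Schr\"odinger operator with a real potential $q\in L^2(0,1)$. We prove that the spectra for any
two distinct angular momenta determine $q$ in a neighborhood of zero, for the ball of any
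dimension. This was conjectured by Gobin, Gr\'ebert, Helffer and Nicoleau, who proved it for three
pairs of momenta in dimension three. Local uniqueness also holds near each point of an open dense
set of potentials, and near any other potential finitely many additional numbers suffice. In all
cases we obtain a Lipschitz stability estimate in $H^{-1}$.
\end{abstract}

\section{Introduction and main results}

Consider the operator $-\Delta+q(|x|)$ in the unit ball of $\R^d$, $d\ge2$, with the Dirichlet
boundary condition. Its part with angular momentum $\ell=0,1,2,\dots$ is the operator
$$
H_\nu\psi=-\psi''+\frac{\nu^2-\frac14}{x^2}\,\psi+q(x)\psi,\qquad
\psi(x)=O(x^{\nu+1/2})\ \text{ as }x\to0,\qquad \psi(1)=0,
$$
in $L^2(0,1)$, where $\nu=\ell+\frac d2-1$. We allow any real $\nu\ge0$ and any real
$q\in L^2(0,1)$, and we write $\|\cdot\|$ for the norm in $L^2(0,1)$. The eigenvalues
$\lambda_1(q,\nu)<\lambda_2(q,\nu)<\dots$ of $H_\nu$ are simple, and
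$$
\lambda_n(q,\nu)=j_{\nu,n}^2+\int_0^1q(t)dt+\mu_n(q,\nu),\qquad \{\mu_n(q,\nu)\}_1^\infty\in\ell^2,
$$
where $j_{\nu,n}$ are the positive zeros of the Bessel function $J_\nu$ (see Lemma \ref{LAsymp}).

One spectrum does not determine $q$. It has to be supplemented by a sequence of norming constants;
see \cite{PT} for $\nu=\frac12$, and \cite{GR}, \cite{C}, \cite{S}, \cite{KST} for the singular
case. Norming constants are not frequencies of the ball, so it is natural to replace them by the
spectrum for a second angular momentum. Rundell and Sacks \cite{RS} conjectured that two such
spectra determine $q$, and they studied the linearization at $q=0$ for some small momenta. The
local version of their problem contains three questions:

\noindent i) Is the {\bf linearized} problem at $q=0$ uniquely solvable for every pair of momenta?

\noindent ii) Do the two spectra determine every {\bf small} potential among small potentials?

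\noindent iii) What remains true near a {\bf large} potential?

To our knowledge, the strongest results on these questions are the following two. Both concern
$d=3$.

\noindent{\it (a) (Carlson, Shubin \cite{CS}.) If $\ell_2-\ell_1$ is odd, then the set of
potentials with given spectra for $\ell_1$ and $\ell_2$ is locally of finite dimension.}

\noindent{\it (b) (Gobin, Gr\'ebert, Helffer, Nicoleau \cite{GGHN1}.) If $(\ell_1,\ell_2)$ is one
of the pairs $(0,1)$, $(1,2)$, $(0,3)$, then the two spectra determine $q$ in an
$L^2$-neighborhood of zero.}

\noindent The authors of \cite{GGHN1} conjecture that (b) is true for all $\ell_1\ne\ell_2$. They
treat related problems for radial Dirac operators in \cite{GGHN2}, \cite{GGHN3}. Note that neither
(a) nor (b) covers an even difference. In that case the gradients of the two sequences of
eigenvalues have the same leading terms, see (\ref{en2}).

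In this paper we prove the conjecture and answer i)--iii) for all pairs. From now on we fix
$$
\nu_1\ge0,\qquad \nu_2=\nu_1+m,\qquad m\in\{1,2,3,\dots\}.
$$
This includes any two angular momenta in any dimension. For $p,q\in L^2(0,1)$ put
$$
\|p-q\|_{-1}^2=\int_0^1\Big|\int_0^x(p-q)dt\Big|^2dx,
$$
$$
\rho(p,q)=\Big|\int_0^1(p-q)dt\Big|+
\Big(\sum_{i=1,2}\sum_{n\ge1}|\mu_n(p,\nu_i)-\mu_n(q,\nu_i)|^2\Big)^{1/2}.
$$
Thus $\rho(p,q)=0$ if and only if $p$ and $q$ have the same spectra for both $\nu_1$ and $\nu_2$.

\begin{theorem}\label{TMain}
(i) There are $\ve,C>0$ such that
\begin{equation}\label{Stab}
\|p-q\|_{-1}\le C\rho(p,q)
\end{equation}
whenever $\|p\|,\|q\|<\ve$. In particular, the spectra of $H_{\nu_1}$ and $H_{\nu_2}$ determine
the potential in the ball $\|q\|<\ve$.\\
(ii) For each $q_*\in L^2(0,1)$ there are an integer $L\ge0$ and $\ve,C>0$ such that
\begin{equation}\label{StabL}
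\|p-q\|_{-1}\le C\rho(p,q)+C\sum_{l=1}^L\Big|\int_0^1(p-q)\cos\pi lx\,dx\Big|
\end{equation}
whenever $\|p-q_*\|,\|q-q_*\|<\ve$.\\
(iii) For each $q_*\in L^2(0,1)$, the real $t$ such that (\ref{Stab}) holds in no neighborhood of
$tq_*$ form a set without finite accumulation points.
\end{theorem}

\noindent{\it Remarks.} i) Sect.~4 uses the same general scheme as the work of Chelkak and Korotyaev
\cite{CK} on mixed boundary conditions, which develops the analytic method of \cite{PT}. They study
a nonsymmetric problem directly, without reducing it to the regular Dirichlet problem. Asymptotics
of squared eigenfunctions give them analyticity and the Fredholm property. They also find an
identity between a boundary quantity and a sum over the spectrum, and they obtain uniqueness from
the signs of its terms. For us a loosely similar role is played by identities (\ref{Rec}) and (\ref{Alt}). They
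connect the two spectra through the boundary values, at $x=1$, of the linearized transformation
kernels for \emph{all intermediate} angular momenta.\\
ii) The use of the boundary values of transformation kernels in inverse problems is classical, see
e.g. \cite{RS0}. For particular pairs, the linearized problem was reduced to a singular ordinary
differential equation in \cite{GGHN1}. Our system (\ref{Rec}) has the same form for all pairs, and
it need not be solved, since its leading matrix at the singular point $y=1$ is positive definite.\\
iii) All our statements are local. We make no claim about uniqueness among all potentials in
$L^2(0,1)$.

The answer to question i) is a completeness theorem for squared Bessel functions.

\begin{corollary}\label{CCompl}
The functions $xJ_{\nu_i}^2(j_{\nu_i,n}x)$, $i=1,2$, $n\ge1$, form a complete system in
$L^2(0,1)$.
\end{corollary}

Let $\mathrm{Iso}(q)=\{p\in L^2(0,1):\rho(p,q)=0\}$. The next result contains a version of (a)
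for differences of either parity, and it shows that the dimension in (a) is generically zero.

\begin{corollary}\label{CIso}
For each $q\in L^2(0,1)$, finitely many Fourier coefficients separate the points of
$\mathrm{Iso}(q)$ near $q$. There is an open dense subset of $L^2(0,1)$, containing $0$, on which
the map from potentials to pairs of spectra is locally one-to-one. In particular, each $q$ in this
subset is an isolated point of $\mathrm{Iso}(q)$.
\end{corollary}

The paper is arranged as follows. Sect.~2 introduces the kernels and derives identity (\ref{Rec}).
In Sect.~3 we use it to bound the linearized map at $q=0$ from below. Sect.~4 deals with the
linearized map at an arbitrary potential. Theorem \ref{TMain} and the corollaries are proved in
Sect.~5.

\section{Preliminaries and the recurrence identity}

In Sect.~2 and 3, constants $C$ depend only on $\nu_1,\nu_2$ unless indicated otherwise. The facts
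about Bessel functions that we need can be found in \cite{W}. Put
$$
f_\nu(z)=\sqrt{\tfrac{\pi z}2}\,J_\nu(z),\quad g_\nu(z)=\sqrt{\tfrac{\pi z}2}\,Y_\nu(z),\quad
\theta_\nu=\tfrac{\pi\nu}2+\tfrac\pi4,\quad \kappa_{\nu,n}=\theta_\nu+\pi(n-\hf).
$$
We omit the index $\nu$ when it is clear. The functions $f,g$ solve
$-w''+(\nu^2-\frac14)z^{-2}w=w$, and $fg'-f'g=1$. For $|z|\ge1$, $\operatorname{Re}z>0$,
$|\operatorname{Im}z|\le1$ we have
\begin{equation}\label{fg}
f(z)=\cos(z-\theta)+O(z^{-1}),\qquad g(z)=\sin(z-\theta)+O(z^{-1}),
\end{equation}
and these formulas may be differentiated with the same error. Also, with $\gamma=\nu+\frac12$,
\begin{equation}\label{Ladder}
f_\nu'=\frac\gamma z\,f_\nu-f_{\nu+1},\qquad f_{\nu+1}'=-\frac\gamma z\,f_{\nu+1}+f_\nu .
\end{equation}
The zeros satisfy $j_n=\kappa_n+O(n^{-1})$, and
$$
N_n=\int_0^1f^2(j_nx)dx=\frac1{2g^2(j_n)}=\frac12+O(n^{-1}).
$$
The functions $e_n(x)=N_n^{-1/2}f(j_nx)$ form an orthonormal basis of $L^2(0,1)$. By (\ref{fg}),
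\begin{equation}\label{en2}
e_n^2(x)=1+\cos(2\kappa_nx-2\theta)+O\big((1+nx)^{-1}\big),\qquad x\in[0,1].
\end{equation}
We shall use the inequalities
\begin{equation}\label{BH}
\sum_{n\ge1}\Big|\int_0^1we^{\pm2i\kappa_nx}dx\Big|^2\le\|w\|^2,\qquad
\sum_{n\ge1}\Big(\int_0^1\frac{|w|\,dx}{1+nx}\Big)^2\le\pi^2\|w\|^2 .
\end{equation}
The first is Bessel's inequality. The second is Hilbert's inequality, after the sum is majorized
by an integral over $n\in(0,\infty)$.

A perturbation of the potential with zero mean has the form $Z'$, where $Z\in H^1_0(0,1)$. The
corresponding first variations of the eigenvalues at $q=0$ are
$\sigma_{\nu,n}=\int_0^1Z'e_{\nu,n}^2dx$. Put
$$
\|Z\|_X^2=\sum_{i=1,2}\sum_{n\ge1}\sigma_{\nu_i,n}^2 .
$$
Then $\|Z\|_X\le C\|Z'\|$ by (\ref{en2}) and (\ref{BH}). Let
$$
\cI=\{\nu_1,\nu_1+1,\dots,\nu_2\},\qquad
\cP=\{x^{2\nu_2+1}\Pi(x^2):\ \Pi\text{ is a real polynomial},\ \Pi(1)=0\}.
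$$
The derivatives of the elements of $\cP$ are exactly the functions with zero mean in the span of
$x^{2\nu_2+2l}$, $l\ge0$. This span is dense in $L^2(0,1)$, so $\cP$ is dense in $H^1_0(0,1)$.

\begin{lemma}\label{LKer}
For $Z\in\cP$ there are functions $K_\nu(x,y)$, $\nu\in\cI$, linear in $Z$, such that
$(xy)^{-\nu-1/2}K_\nu$ is a polynomial in $x^2,y^2$ and
\begin{equation}\label{Wave}
\Big(\pa_x^2-\frac{\nu^2-\frac14}{x^2}\Big)K_\nu=\Big(\pa_y^2-\frac{\nu^2-\frac14}{y^2}\Big)K_\nu,
\qquad K_\nu(x,x)=Z(x).
\end{equation}
If $\nu<\nu_2$ and $\gamma=\nu+\frac12$, then
\begin{equation}\label{KPR}
K_\nu=xR+yP,\qquad K_{\nu+1}=xP+yR,
\end{equation}
where $P,R$ are $(xy)^\gamma$ times polynomials in $x,y$, and
\begin{equation}\label{Sys}
R_x+\frac\gamma xR=P_y+\frac\gamma yP,\qquad P_x-\frac\gamma xP=R_y-\frac\gamma yR .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to construct these functions for $Z=x^s$, where $s=2\nu_2+1+2l$, $l\ge0$. Denote by
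$[\,\cdot\,]$ the coefficient of $k^s$ in the expansion in powers of $k$. The power series of
$f_\nu$ has alternating nonzero coefficients. Hence $[f_\nu^2(kx)]=c_\nu x^s$ with $c_\nu\ne0$, and
$K_\nu=c_\nu^{-1}[f_\nu(kx)f_\nu(ky)]$ satisfies (\ref{Wave}). Put
$$
\tilde P=[kf_\nu(kx)f_{\nu+1}(ky)],\qquad \tilde R=[kf_{\nu+1}(kx)f_\nu(ky)].
$$
These functions satisfy (\ref{Sys}) by (\ref{Ladder}). Applying $k\pa_k$ to $f_\nu(kx)f_\nu(ky)$
and to $f_{\nu+1}(kx)f_{\nu+1}(ky)$, and using (\ref{Ladder}) again, we get
$$
-(s-2\gamma)c_\nu K_\nu=x\tilde R+y\tilde P,\qquad (s+2\gamma)c_{\nu+1}K_{\nu+1}=x\tilde P+y\tilde R .
$$
The right-hand sides coincide for $x=y$, so $-(s-2\gamma)c_\nu=(s+2\gamma)c_{\nu+1}\ne0$. It
remains to divide $\tilde P$ and $\tilde R$ by this number.
\end{proof}

For $Z\in\cP$ and $y\in(0,1)$ we define
$$
u_\nu(y)=K_\nu(1,y),\qquad
a(y)=\frac1y+\frac{4y}{1-y^2},\qquad b(y)=\frac{3+y^2}{1-y^2}.
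$$
Note that $u_\nu$ is $y^{\nu+1/2}$ times a polynomial in $y^2$, and that $u_\nu(1)=Z(1)=0$. Also,
$2\le(1-y)b(y)\le3$.

\begin{lemma}\label{LRec}
For each $\nu\in\cI$ with $\nu_1<\nu<\nu_2$ we have
\begin{equation}\label{Rec}
\big(u_{\nu+1}'+(\nu+\hf)a\,u_{\nu+1}\big)-\big(u_{\nu-1}'-(\nu-\hf)a\,u_{\nu-1}\big)=2\nu b\,u_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Take any $\nu\in\cI$, $\nu<\nu_2$. On the line $x=1$ formulas (\ref{KPR}) give
\begin{equation}\label{PR1}
P=\frac{u_{\nu+1}-yu_\nu}{1-y^2},\qquad R=\frac{u_\nu-yu_{\nu+1}}{1-y^2}.
\end{equation}
Differentiate (\ref{KPR}) in $x$ and eliminate $P_x,R_x$ by (\ref{Sys}). At $x=1$ this gives
\begin{align*}
\pa_xK_\nu&=(P+yR)_y+\gamma\big((y+y^{-1})P-2R\big)=u_{\nu+1}'+\gamma(au_{\nu+1}-bu_\nu),\\
\pa_xK_{\nu+1}&=(R+yP)_y-\gamma\big((y+y^{-1})R-2P\big)=u_\nu'-\gamma(au_\nu-bu_{\nu+1}).
\end{align*}
Replace $\nu$ by $\nu-1$ in the second line and equate the two expressions for $\pa_xK_\nu$.
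\end{proof}

Next we relate $u_\nu$ to the spectral data. Put
$$
\hat u_\nu(k)=\int_0^1u_\nu(y)f_\nu(ky)dy,\qquad w_\nu=u_\nu'-\frac{\nu+\frac12}y\,u_\nu,\qquad
E_\nu=\|w_\nu\| .
$$

\begin{lemma}\label{LHank}
Let $Z\in\cP$, $\nu\in\cI$, and let $j_n,N_n,\sigma_n,\kappa_n$ correspond to this $\nu$.\\
(i) We have $j_n\hat u_\nu(j_n)=2N_ng_\nu(j_n)\sigma_n$ and $E_\nu^2=2\sum_n\sigma_n^2$. In
particular,
\begin{equation}\label{XE}
E_{\nu_1}^2+E_{\nu_2}^2=2\|Z\|_X^2 .
\end{equation}
(ii) If $\nu\pm1\in\cI$ and $\nu\pm1\ge1$, then
\begin{equation}\label{Neigh}
g_\nu(j_n)\,\hat u_{\nu\pm1}(j_n)=\mp2\int_0^1Z\cos(2\kappa_nx-2\theta_\nu)dx+\int_0^1Zr_n^\pm dx,
\end{equation}
where the functions $r_n^\pm$ do not depend on $Z$ and $|r_n^\pm(x)|\le C(1+nx)^{-1}$.
\end{lemma}

\begin{proof}
(i) Let $v(x)=\int_0^xK_\nu(x,y)f(ky)dy$, $k>0$. By (\ref{Wave}) and Green's formula in $y$,
$$
v''+\big(k^2-(\nu^2-\tfrac14)x^{-2}\big)v=2Z'(x)f(kx).
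$$
Since $v=o(x^{\nu+1/2})$ at zero, variation of constants gives
\begin{equation}\label{uhat}
\hat u_\nu(k)=v(1)=\frac2k\int_0^1Z'(x)\big(g(k)f^2(kx)-f(k)(fg)(kx)\big)dx .
\end{equation}
For $k=j_n$ this is the first formula. The free operator is
$H^0=-(\pa_y+\frac\gamma y)(\pa_y-\frac\gamma y)$, and $u_\nu$ belongs to its domain. Therefore
$$
E_\nu^2=(H^0u_\nu,u_\nu)=\sum_nN_n^{-1}j_n^2\hat u_\nu^2(j_n)=2\sum_n\sigma_n^2 .
$$
(ii) Write (\ref{uhat}) for the index $\nu'=\nu\pm1$ and integrate by parts. Since $\nu'\ge1$, the
functions $(f_{\nu'}^2)'$ and $(f_{\nu'}g_{\nu'})'$ are bounded near zero. Together with (\ref{fg})
this gives, for $k\ge1$,
$$
\hat u_{\nu'}(k)=2\int_0^1Z(x)\Big(\cos(2kx-k-\theta_{\nu'})+O\big((1+kx)^{-1}\big)\Big)dx .
$$
Now substitute $k=j_n=\theta_\nu+\pi(n-\frac12)+O(n^{-1})$, and use
$\theta_{\nu'}=\theta_\nu\pm\frac\pi2$ and $g_\nu(j_n)=(-1)^{n-1}+O(n^{-1})$.
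\end{proof}

\section{Estimates at the zero potential}

Let $Z\in\cP$. We first record some elementary bounds. Since $u_\nu(1)=0$,
\begin{equation}\label{uw}
u_\nu(y)=-\int_y^1(y/t)^{\nu+1/2}w_\nu(t)dt .
\end{equation}
The Cauchy and Hardy inequalities give
\begin{equation}\label{Hardy}
|u_\nu(y)|\le E_\nu\sqrt{1-y},\qquad \|u_\nu/(1-y)\|\le2E_\nu .
\end{equation}
If $\nu>0$, then $\|u_\nu'+\beta u_\nu/y\|^2=\|u_\nu'\|^2+\beta(\beta+1)\|u_\nu/y\|^2$ for each
real $\beta$. Hence
\begin{equation}\label{Eplus}
\|u_\nu'+(\nu-\hf)u_\nu/y\|=E_\nu,\qquad \nu>0 .
\end{equation}
Put
$$
h_1=u_{\nu_1}'-(\nu_1+\hf)a\,u_{\nu_1},\qquad h_2=u_{\nu_2}'+(\nu_2-\hf)a\,u_{\nu_2}.
$$
Since $0\le a-y^{-1}\le2(1-y)^{-1}$, it follows from (\ref{XE}), (\ref{Hardy}) and (\ref{Eplus})
that
\begin{equation}\label{h12}
\|h_1\|+\|h_2\|\le C\|Z\|_X .
\end{equation}

The first lemma says that the boundary values of two consecutive kernels control $Z$.

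\begin{lemma}\label{LEnergy}
For each $Z\in\cP$,
$$
\int_0^1\frac{Z^2(x)}x\,dx\le C\int_0^1\frac{u_{\nu_1}^2+u_{\nu_1+1}^2}{(1-y)^{3/2}}\,dy .
$$
\end{lemma}

\begin{proof}
Take $P,R$ from Lemma \ref{LKer} with $\nu=\nu_1$. Put $U=P+R$, $V=P-R$, $x=\xi+\eta$,
$y=\xi-\eta$ and $\tau=\eta/\xi$. System (\ref{Sys}) becomes
$$
U_\eta=\frac{2\gamma\xi}{\xi^2-\eta^2}\,V,\qquad V_\xi=-\frac{2\gamma\eta}{\xi^2-\eta^2}\,U .
$$
Let $\delta=(128\gamma^2)^{-1}\le\frac1{32}$ and $F(\tau)=\tau^{3/2}+\delta(1-\tau)(1+\sqrt\tau)$.
In the triangle $0<\eta<\xi$, $\xi+\eta<1$ we have
\begin{equation}\label{Div}
\pa_\eta\big(\xi F(\tau)U^2\big)+\pa_\xi\big(\sqrt{\xi\eta}\,V^2\big)
=F'(\tau)U^2+\frac{\sqrt\tau}2\,V^2+4\gamma\delta\,\frac{1+\sqrt\tau}{1+\tau}\,UV .
\end{equation}
Using $1\le\sqrt\tau+(4\sqrt\tau)^{-1}$, we obtain
$$
F'(\tau)=\tfrac32(1-\delta)\sqrt\tau-\delta+\frac\delta{2\sqrt\tau}\ge\frac\delta{4\sqrt\tau}.
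$$
So the product of the coefficients of $U^2$ and $V^2$ in (\ref{Div}) is at least
$\delta/8=(4\gamma\delta)^2$. The coefficient of $UV$ is at most $8\gamma\delta$. Therefore
(\ref{Div}) is nonnegative.

Integrate (\ref{Div}) over the triangle. On the side $\xi=\eta$ both $U$ and $V$ vanish. On the
side $\eta=0$ we have $F=\delta$ and $U=Z(\xi)/\xi$ by (\ref{KPR}). Hence
$$
\delta\int_0^1\frac{Z^2(\xi)}\xi\,d\xi\le\frac12\int_0^1
\big(\xi FU^2+\sqrt{\xi\eta}\,V^2\big)\Big|_{x=1}dy .
$$
On the side $x=1$ we have $\sqrt{\xi\eta}=\frac12\sqrt{1-y^2}$, and (\ref{PR1}) gives
$$
U=\frac{u_{\nu_1+1}+u_{\nu_1}}{1+y},\qquad V=\frac{u_{\nu_1+1}-u_{\nu_1}}{1-y}.
$$
This proves the lemma.
\end{proof}

Now we estimate the intermediate functions $u_\nu$ away from the point $y=0$.

\begin{lemma}\label{LOde}
For each $y_0\in(0,1)$, $\nu\in\cI$ and $Z\in\cP$,
$$
\int_{y_0}^1\frac{u_\nu^2}{(1-y)^2}\,dy\le C(y_0)\|Z\|_X^2 .
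$$
\end{lemma}

\begin{proof}
For $\nu=\nu_1,\nu_2$ use (\ref{Hardy}) and (\ref{XE}). Let $m\ge2$. On vectors
$v=(v_\nu)_{\nu_1<\nu<\nu_2}\in\C^{m-1}$, with the convention $v_{\nu_1}=v_{\nu_2}=0$, define
$$
({\bf J}v)_\nu=v_{\nu+1}-v_{\nu-1},\qquad ({\bf S}v)_\nu=(\nu+\hf)v_{\nu+1}+(\nu-\hf)v_{\nu-1},
\qquad ({\bf D}v)_\nu=2\nu v_\nu .
$$
The matrix $\bf J$ is real and skew-symmetric, $\bf S$ is symmetric, and
$$
\langle({\bf D}-{\bf S})v,v\rangle=\sum_{\nu=\nu_1}^{\nu_2-1}(\nu+\hf)|v_{\nu+1}-v_\nu|^2 .
$$
Thus ${\bf B}_0=2({\bf D}-{\bf S})$ is positive definite. For $u=(u_\nu)_{\nu_1<\nu<\nu_2}$,
identities (\ref{Rec}) read
$$
{\bf J}u'={\bf B}(y)u+h,\qquad {\bf B}=b{\bf D}-a{\bf S}=\frac{{\bf B}_0}{1-y}+{\bf B}_1(y),
$$
where $|h|\le|h_1|+|h_2|$ and ${\bf B}_1$ is bounded on $[y_0,1)$.

Choose a basis $v^l$ of $\C^{m-1}$ such that ${\bf J}v^l=i\omega_l{\bf B}_0v^l$, $\omega_l\in\R$,
and $\langle{\bf B}_0v^l,v^{l'}\rangle=\delta_{ll'}$. Write $u=\sum z_lv^l$. Then $z_l(1)=0$ and
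$$
i\omega_lz_l'=\frac{z_l}{1-y}+\langle{\bf B}_1u+h,v^l\rangle .
$$
If $\omega_l\ne0$, then the integrating factor of this equation has modulus one. So the function
$\phi=\sum_{\omega_l\ne0}|z_l|$ satisfies
\begin{equation}\label{phi}
\phi(y)\le C(y_0)\int_y^1(|u|+|h|)dt,\qquad y\ge y_0 .
\end{equation}
If $m$ is odd, then $\ker{\bf J}=0$ and $|u|\le C\phi$. If $m$ is even, then $\ker{\bf J}$ is
spanned by one vector $v^0$ of the basis, and $v^0$ is proportional to $(1,0,1,\dots,0,1)$. In this
case $\langle{\bf S}v^0,v^0\rangle=0$, and the equation $\langle{\bf B}u+h,v^0\rangle=0$ becomes
$$
b\,\langle{\bf D}v^0,v^0\rangle z_0=-\sum_{l\ne0}z_l\langle{\bf B}_1v^l,v^0\rangle-\langle h,v^0\rangle .
$$
Therefore in both cases $|u|\le C(y_0)\big(\phi+(1-y)|h|\big)$. Substituting this into (\ref{phi})
and using Gronwall's lemma, we get $\phi(y)\le C(y_0)\int_y^1|h|dt$. Hardy's inequality and
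(\ref{h12}) complete the proof.
\end{proof}

Let $\cI_0$ be the set of $\nu\in\cI$ such that at least one of the numbers $\nu-\nu_1$,
$\nu_2-\nu$ is even, and let $\cI_1=\cI\setminus\cI_0$. If $m$ is odd, then $\cI_1$ is empty. If
$m$ is even, then $\cI_1=\{\nu_1+1,\nu_1+3,\dots,\nu_2-1\}$. The next identity controls these
remaining indices.

\begin{lemma}\label{LAlt}
If $m$ is even, then for each $Z\in\cP$
\begin{equation}\label{Alt}
\sum_{\nu\in\cI_1}2\nu\int_0^1bu_\nu^2dy-\sum_{\nu\in\cI_0\setminus\{\nu_1,\nu_2\}}2\nu\int_0^1bu_\nu^2dy
=\int_0^1\big(h_2u_{\nu_2-1}-h_1u_{\nu_1+1}\big)dy .
\end{equation}
\end{lemma}

\begin{proof}
For $\nu_1\le\nu<\nu_2$ put
$$
I_\nu=\int_0^1u_\nu\big(u_{\nu+1}'+(\nu+\hf)au_{\nu+1}\big)dy
=-\int_0^1u_{\nu+1}\big(u_\nu'-(\nu+\hf)au_\nu\big)dy .
$$
Multiplying (\ref{Rec}) by $u_\nu$, we get $I_\nu+I_{\nu-1}=2\nu\int_0^1bu_\nu^2dy$. The
alternating sum of these $m-1$ equalities is (\ref{Alt}), since its right-hand side equals
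$I_{\nu_2-1}+I_{\nu_1}$.
\end{proof}

\begin{theorem}[Lower Bound]\label{TLow}
For each $Z\in H^1_0(0,1)$,
\begin{equation}\label{Low}
\int_0^1\frac{Z^2(x)}x\,dx\le C\|Z\|_X^2 .
\end{equation}
Moreover, if $Z\in\cP$, then
\begin{equation}\label{WE}
W:=\Big(\sum_{\nu\in\cI}\|u_\nu/(1-y)\|^2\Big)^{1/2}\le C\|Z\|_X,\qquad
E_\nu\le C\|Z\|_X\quad\text{for }\nu\in\cI_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z\in\cP$, so that $W<\infty$. By (\ref{Rec}) and (\ref{Eplus}), we have
$|E_{\nu+1}-E_{\nu-1}|\le CW$ for $\nu_1<\nu<\nu_2$. Starting from $\nu_1$ or from $\nu_2$, we
obtain
\begin{equation}\label{Chain}
E_\nu\le C(\|Z\|_X+W),\qquad \nu\in\cI_0 .
\end{equation}
Let $0<y_0\le\frac12$. Use Lemma \ref{LOde} on $(y_0,1)$, and use (\ref{Hardy}), (\ref{Chain}) on
$(0,y_0)$. For $\nu\in\cI_0$ this gives
\begin{equation}\label{bu}
\int_0^1bu_\nu^2dy\le C(y_0)\|Z\|_X^2+Cy_0W^2,
\end{equation}
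where the last constant $C$ does not depend on $y_0$. If $m$ is even, then by (\ref{h12}) the
right-hand side of (\ref{Alt}) is at most $C\|Z\|_X\sum_{\nu\in\cI_1}\|u_\nu\|$. Since $b\ge3$ and
$\nu\ge1$ on $\cI_1$, identity (\ref{Alt}) extends (\ref{bu}) to $\nu\in\cI_1$. Applying Lemma
\ref{LOde} once more, we get
$$
W^2\le C(y_0)\|Z\|_X^2+4\sum_{\nu\in\cI}\int_0^{y_0}u_\nu^2dy\le C(y_0)\|Z\|_X^2+Cy_0W^2 .
$$
Choose $y_0$ so that $Cy_0\le\frac12$. Then $W\le C\|Z\|_X$, and (\ref{Chain}) gives the rest of
(\ref{WE}). Lemma \ref{LEnergy} yields (\ref{Low}) on $\cP$. Both sides of (\ref{Low}) are
continuous on $H^1_0(0,1)$, where $\cP$ is dense.
\end{proof}

Thus $\|\cdot\|_X$ is a Hilbert norm on $H^1_0(0,1)$. Denote the completion by $X$. The set $\cP$
is dense in $X$. By (\ref{Low}), the identity map extends to a bounded map from $X$ to
$L^2((0,1),dx/x)$. This extension is one-to-one, because the formula
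$\sigma_{\nu_i,n}=-\int_0^1Z(e_{\nu_i,n}^2)'dx$ persists on $X$ by continuity. So we regard the
elements of $X$ as functions.

\section{Asymptotics, analyticity and the Fredholm property}

Adding a constant to $q$ changes neither $\mu_n$ nor the eigenfunctions. So we work in the space
$L^2_0$ of real potentials with zero mean, and we put $Q(x)=\int_0^xq(t)dt$. Let
$\psi_n=\psi_n(x,q,\nu)$ be the normalized eigenfunctions. First order perturbation theory shows
that the gradient of $\lambda_n$ is $\psi_n^2$.

\begin{lemma}\label{LAsymp}
Let $\nu\ge0$ and $q_*\in L^2_0$. There is a ball around $q_*$ in the complexification of $L^2_0$
to which all $\lambda_n$ and all $\psi_n^2\in C^1[0,1]$ extend analytically. Uniformly on this ball,
$\sum_n|\lambda_n-j_n^2|^2\le C$ and
\begin{equation}\label{psi2}
(\psi_n^2)'(x)=(1+\delta_n)(e_n^2)'(x)+2Q(x)\cos(2\kappa_nx-2\theta)+r_n(x),
\end{equation}
where $\delta_n$ are numbers with $|\delta_n|\le C/n$, and $\sum_n\int_0^1x|r_n(x)|^2dx\le C$.
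\end{lemma}

\begin{proof}
Let $\vp(x)=(kx)^{\nu+1/2}\chi(x)$ be the solution of the eigenvalue equation with $\lambda=k^2$
that behaves like $f(kx)$ at zero. Then $\chi(0)$ is a positive constant depending only on $\nu$,
and
\begin{equation}\label{chi}
\chi'(x)=\int_0^x(t/x)^{2\nu+1}\big(q(t)-k^2\big)\chi(t)dt .
\end{equation}
Iteration shows that $\chi\in C^1[0,1]$ is entire in $(\lambda,q)$. For real $q$, the eigenvalues
are the zeros of $\chi(1)$ as a function of $\lambda$, and these zeros are simple. By the Implicit
Function Theorem, any finite number of $\lambda_n$ and $\psi_n^2=\vp^2/\int_0^1\vp^2dx$ are analytic
and bounded near $q_*$. So it suffices to treat large $n$. The estimates below are uniform on bounded
sets of complex potentials with zero mean.

Put
$$
\ve_n(x)=\frac1n+\int_0^1\frac{|q|\,dt}{1+nt}+\sum_\pm\Big|\int_0^xqe^{\pm2i\kappa_nt}dt\Big| .
$$
By (\ref{BH}), $\sum_n\ve_n^2(x)\le C$ uniformly in $x$. Let $|k-\kappa_n|\le\frac12$ and
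$x_0=|k|^{-1}$.

On $[0,x_0]$ we compare $\chi$ with the function $\chi_0$ that corresponds to $q=0$. We have
$\int_0^{x_0}|q|dt\le C\ve_n(0)$. Equation (\ref{chi}) and Gronwall's lemma give $\chi=O(1)$,
$\chi'=O(n)$ and
$$
n|\chi-\chi_0|+|\chi'-\chi_0'|\le C\ve_n(0).
$$
Consequently,
\begin{equation}\label{Near}
\vp=f(kx)+O(n^{-1}),\qquad (\vp^2)'=k(f^2)'(kx)+O(\ve_n(0)),\qquad x\le x_0 .
\end{equation}

On $[x_0,1]$ write $\vp=\alpha f(kx)+\beta g(kx)$ and $\vp'=k\alpha f'(kx)+k\beta g'(kx)$. Then
$$
\alpha'=-k^{-1}q\,g(kx)\vp,\qquad \beta'=k^{-1}q\,f(kx)\vp,\qquad
|\alpha(x_0)-1|+|\beta(x_0)|\le C\ve_n(0)/n .
$$
Here $f,g$ and their derivatives are bounded, so $\alpha-1$ and $\beta$ are $O(n^{-1})$. Thus
$\vp=f(kx)+O(n^{-1})$ on all of $[0,1]$. By Rouch\'e's Theorem, for large $n$ the function $\vp(1)$
has exactly one zero $k_n$ in the disc $|k-\kappa_n|<\frac12$, and it has none on the boundary.
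This zero is analytic in $q$, and $k_n=\kappa_n+O(n^{-1})$. For real $q$ we have $k_n^2=\lambda_n$,
by continuity along the segment from $0$ to $q$.

Now let $k=k_n$. Substitute $\vp=f(kx)+O(n^{-1})$ into the equations for $\alpha,\beta$ and use
(\ref{fg}). This gives
\begin{equation}\label{albe}
\alpha(x)=1+O\Big(\frac{\ve_n(x)}n\Big),\qquad \beta(x)=\frac{Q(x)}{2k}+O\Big(\frac{\ve_n(x)}n\Big).
\end{equation}
Since $\vp(1)=Q(1)=0$, we get $f(k_n)=O(\ve_n(1)/n)$. Hence $k_n-j_n=O(\ve_n(1)/n)$, which proves
the estimate for $\lambda_n$. Furthermore, on $[x_0,1]$,
$$
(\vp^2)'=k\big(\alpha^2(f^2)'+2\alpha\beta(fg)'+\beta^2(g^2)'\big)(kx),
$$
and $(fg)'(z)=\cos(2z-2\theta)+O(z^{-1})$. The $k$-derivative of $k(f^2)'(kx)$ is $O(n)$ uniformly
in $x\in[0,1]$, so replacing $k_n$ by $j_n$ in this term costs $O(\ve_n(1))$. Combining these facts
with (\ref{Near}) and (\ref{albe}), we obtain on $[0,1]$
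$$
(\vp^2)'=N_n(e_n^2)'+Q(x)\cos(2\kappa_nx-2\theta)+O\Big(\ve_n(x)+\ve_n(1)+\frac1{1+nx}\Big).
$$
Finally, $\int_0^1\vp^2dx=N_n+O(n^{-1})=\frac12+O(n^{-1})$. Dividing by this number, we get
(\ref{psi2}). The bound for $r_n$ holds because
\begin{equation}\label{HS}
\sum_{n\ge1}\int_0^1\frac{x\,dx}{(1+nx)^2}\le\sum_{n\ge1}\frac{\log(1+n)}{n^2}<\infty .
\end{equation}
\end{proof}

For $Z\in X$ define
$$
A(q)Z=\Big\{-\int_0^1Z(x)\,\big(\psi_n^2(x,q,\nu_i)\big)'dx\Big\}_{i=1,2;\ n\ge1}.
$$
If $Z\in H^1_0(0,1)$, this is the derivative of the two spectra at $q$ in the direction $Z'$. By the
definition of $X$, the operator $A(0):X\to\ell^2\oplus\ell^2$ is an isometry.

\begin{lemma}\label{LAn}
The map $q\mapsto A(q)$ is real-analytic from $L^2_0$ to the space of bounded operators from $X$ to
$\ell^2\oplus\ell^2$. Moreover, $A(q)=A(0)+M(q)+T(q)$, where $T(q)$ is compact and
$$
M(q)Z=\Big\{-2\int_0^1ZQ\cos(2\kappa_{\nu_i,n}x-2\theta_{\nu_i})dx\Big\}_{i=1,2;\ n\ge1},\qquad
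\|M(q)Z\|_{\ell^2\oplus\ell^2}\le C\|q\|\,\|Z\| .
$$
\end{lemma}

\begin{proof}
The decomposition follows from (\ref{psi2}), and the bound for $M(q)$ follows from (\ref{BH}). The
coordinates of $T(q)Z$ are $\delta_n\sigma_n-\int_0^1Zr_ndx$. The first term defines a compact
operator on $X$, since $\delta_n\to0$. The second term defines a Hilbert--Schmidt operator on
$L^2((0,1),dx/x)$, and hence a compact operator on $X$, by (\ref{Low}). These bounds are uniform on
the complex ball of Lemma \ref{LAsymp}, and each coordinate of $A(q)Z$ is analytic there. A locally
bounded operator function with this property is analytic in the operator norm.
\end{proof}

If $m$ is even, the estimates of Sect.~3 do not make $M(q)$ compact. Instead we use the fact that it
shifts both spectra in the same way, and such shifts cancel in identity (\ref{Alt}).

\begin{theorem}[Fredholm Property]\label{TFred}
For each $q\in L^2_0$, the operator $A(q)$ has a finite-dimensional kernel and a closed range.
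\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of unit vectors $Z\in X$ that converges weakly to zero and
satisfies $A(q)Z\to0$. We omit the index of this sequence, and all limits below are taken along it.
By density, we may assume that $Z\in\cP$. Since $T(q)$ is compact,
\begin{equation}\label{AM}
A(0)Z+M(q)Z\to0\quad\text{in }\ell^2\oplus\ell^2 .
\end{equation}
We shall prove that $\|Z\|\to0$. Then $M(q)Z\to0$, so $\|Z\|_X\to0$, which is a contradiction. By
Lemma \ref{LEnergy}, it is enough to show that
\begin{equation}\label{Goal}
\int_0^1\frac{u_\nu^2}{(1-y)^{3/2}}\,dy\to0,\qquad \nu\in\cI .
\end{equation}

Let $\nu\in\cI_0$. By (\ref{WE}), the linear map $Z\mapsto w_\nu$ is bounded from $X$ to $L^2(0,1)$,
so $w_\nu\to0$ weakly. The operator (\ref{uw}) is Hilbert--Schmidt from $L^2(0,1)$ to
$L^2((0,1),(1-y)^{-3/2}dy)$. This proves (\ref{Goal}) for $\nu\in\cI_0$, and it finishes the proof
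if $m$ is odd.

Let $m$ be even. We claim that the right-hand side of (\ref{Alt}) tends to zero. Replacing $a$ by
$y^{-1}$ in $h_1,h_2$ changes it by at most $C(\|u_{\nu_1}\|+\|u_{\nu_2}\|)W$, which tends to zero.
After this replacement and an integration by parts, it equals $S_1+S_2$, where
$$
S_1=\int_0^1u_{\nu_1}\Big(\pa_y+\frac{\nu_1+\frac12}y\Big)u_{\nu_1+1}\,dy,\qquad
S_2=\int_0^1u_{\nu_2}\Big(-\pa_y+\frac{\nu_2-\frac12}y\Big)u_{\nu_2-1}\,dy .
$$
Apply Parseval's identity for the basis $\{e_{\nu_i,n}\}_n$ to $S_i$, and move the differential
operator onto $f_{\nu_i}(j_{\nu_i,n}y)$. By (\ref{Ladder}) and Lemma \ref{LHank} (i),
$$
S_1=2\sum_n\sigma_{\nu_1,n}\,(g_{\nu_1}\hat u_{\nu_1+1})(j_{\nu_1,n}),\qquad
S_2=2\sum_n\sigma_{\nu_2,n}\,(g_{\nu_2}\hat u_{\nu_2-1})(j_{\nu_2,n}).
$$
Now use (\ref{Neigh}). By (\ref{HS}), its remainder defines a Hilbert--Schmidt operator from
$L^2((0,1),dx/x)$ to $\ell^2$, so this remainder tends to zero in $\ell^2$. Therefore
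$$
S_1+S_2=4\sum_n\sigma_{\nu_2,n}C_{\nu_2,n}-4\sum_n\sigma_{\nu_1,n}C_{\nu_1,n}+o(1),\qquad
C_{\nu,n}=\int_0^1Z\cos(2\kappa_{\nu,n}x-2\theta_\nu)dx .
$$
The sequences $\{C_{\nu_i,n}\}_n$ are bounded in $\ell^2$ by (\ref{BH}) and (\ref{Low}). Since $m$
is even,
$$
\kappa_{\nu_2,n}=\kappa_{\nu_1,n+m/2},\qquad 2\theta_{\nu_2}-2\theta_{\nu_1}=\pi m\in2\pi\mathbb Z .
$$
Hence $C_{\nu_2,n}=C_{\nu_1,n+m/2}$, and the two components of $M(q)Z$ coincide after the same shift
of the index. Then (\ref{AM}) shows that $\{\sigma_{\nu_2,n}-\sigma_{\nu_1,n+m/2}\}_n\to0$ in
$\ell^2$. Each of the numbers $\sigma_{\nu_1,n}$, $n\le m/2$, tends to zero by weak convergence. Thus
$S_1+S_2\to0$, as claimed.

The second sum in (\ref{Alt}) tends to zero, since (\ref{Goal}) holds on $\cI_0$. The terms of the
first sum are nonnegative, so $\int_0^1bu_\nu^2dy\to0$ for each $\nu\in\cI_1$. By the Cauchy
inequality,
$$
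\int_0^1\frac{u_\nu^2}{(1-y)^{3/2}}\,dy\le W\Big(\int_0^1\frac{u_\nu^2}{1-y}\,dy\Big)^{1/2}\to0 .
$$
This proves (\ref{Goal}).
\end{proof}

\section{Proof of Theorem \ref{TMain} and Corollaries \ref{CCompl}, \ref{CIso}}

\begin{proof}[{\bf Proof of Theorem \ref{TMain}}]
Subtracting the mean values changes neither $\mu_n$ nor the sum in (\ref{StabL}). It does not
increase $L^2$-distances, and it changes $\|p-q\|_{-1}$ by at most $|\int_0^1(p-q)dt|$. So we may
assume that $p,q,q_*\in L^2_0$. Put $Z(x)=\int_0^x(p-q)dt$. Then $Z\in H^1_0(0,1)$ and
\begin{equation}\label{Mean}
\{\mu_n(p,\nu_i)-\mu_n(q,\nu_i)\}_{i,n}=\int_0^1A\big(q+t(p-q)\big)Z\,dt .
\end{equation}

(i) By Lemma \ref{LAn}, there is $\ve>0$ such that the norm of $A(q)-A(0)$ is at most $\frac12$ for
$\|q\|<\ve$. Since $A(0)$ is an isometry, (\ref{Mean}) gives $\rho(p,q)\ge\frac12\|Z\|_X$. By
(\ref{Low}), $\|p-q\|_{-1}=\|Z\|\le C\|Z\|_X$.

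(ii) Define the bounded operator
$$
\Pi_L:X\to\R^L,\qquad \Pi_LZ=\Big\{\pi l\int_0^1Z\sin\pi lx\,dx\Big\}_{l=1}^L .
$$
For our $Z$, its coordinates are $\int_0^1(p-q)\cos\pi lx\,dx$. By Theorem \ref{TFred}, the kernel
of $A(q_*)$ is a finite-dimensional space of functions from $L^2(0,1)$. So $\Pi_L$ is one-to-one on
this kernel for some $L$, and we can take $L=0$ if the kernel is trivial. Since the range of
$A(q_*)$ is closed, there is $c>0$ such that
$$
\|A(q_*)Y\|_{\ell^2\oplus\ell^2}+|\Pi_LY|\ge c\|Y\|_X,\qquad Y\in X .
$$
Choose $\ve$ so that the norm of $A(q)-A(q_*)$ is at most $c/2$ for $\|q-q_*\|<\ve$. Then
(\ref{Mean}) gives $\rho(p,q)+|\Pi_LZ|\ge\frac c2\|Z\|_X$, and (\ref{StabL}) follows from
(\ref{Low}).

(iii) By the proof of (ii), it suffices to show that the set
$\Sigma=\{t\in\R:\ker A(tq_*)\ne0\}$ has no finite accumulation points. The self-adjoint operator
$G(t)=A(tq_*)^*A(tq_*)$ in $X$ is real-analytic in $t$ by Lemma \ref{LAn}, and it is Fredholm by
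Theorem \ref{TFred}. It is invertible if and only if $t\notin\Sigma$.

Near any point $t_0$, decompose $X$ into $\ker G(t_0)$ and its orthogonal complement. Then $\Sigma$
is locally the zero set of a real-analytic function, namely the determinant of the
finite-dimensional Schur complement. Hence each accumulation point of $\Sigma$ is an interior point
of $\Sigma$, and the set of accumulation points is both open and closed in $\R$. This set does not
contain $0$, because $G(0)$ is the identity. Therefore it is empty.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{CCompl}}]
Let a real function $\zeta\in L^2(0,1)$ be orthogonal to all these functions, that is, to all
$e_{\nu_i,n}^2$. Letting $n\to\infty$ in (\ref{en2}), we get $\int_0^1\zeta\,dx=0$. Thus
$Z(x)=\int_0^x\zeta\,dt$ belongs to $H^1_0(0,1)$ and $\|Z\|_X=0$. By (\ref{Low}), $Z=0$, and so
$\zeta=0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{CIso}}]
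The first statement follows from (\ref{StabL}). Consider the set of potentials that have a
neighborhood in which (\ref{Stab}) holds with some constant. It is open by definition, and it
contains $0$ by Theorem \ref{TMain} (i). By Theorem \ref{TMain} (iii), each $q\in L^2(0,1)$ is the
limit of potentials $tq$, $t\to1$, from this set. So the set is dense. Near each of its points,
$\rho(p,q)=0$ implies $p=q$.
\end{proof}

\begin{thebibliography}{GGHN1}

\bibitem[C]{C} R. Carlson, A Borg--Levinson theorem for Bessel operators. Pacific J. Math. 177
(1997), 1--26.

\bibitem[CS]{CS} R. Carlson, C. Shubin, Spectral rigidity for radial Schr\"odinger operators.
J. Differential Equations 113 (1994), 338--354.

\bibitem[CK]{CK} D. Chelkak, E. Korotyaev, The inverse Sturm--Liouville problem with mixed boundary
conditions. arXiv preprint, July 2006.

\bibitem[GGHN1]{GGHN1} D. Gobin, B. Gr\'ebert, B. Helffer, F. Nicoleau, On uniqueness of radial
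potentials for given Dirichlet spectra with distinct angular momenta. arXiv:2509.26485.

\bibitem[GGHN2]{GGHN2} D. Gobin, B. Gr\'ebert, B. Helffer, F. Nicoleau, Inverse spectral analysis of
singular radial AKNS operators. arXiv:2603.21961.

\bibitem[GGHN3]{GGHN3} D. Gobin, B. Gr\'ebert, B. Helffer, F. Nicoleau, Inverse spectral analysis
for the MIT bag model. arXiv:2611.41163.

\bibitem[GR]{GR} J.-C. Guillot, J. V. Ralston, Inverse spectral theory for a singular
Sturm--Liouville operator on $[0,1]$. J. Differential Equations 76 (1988), 353--373.

\bibitem[KST]{KST} A. Kostenko, A. Sakhnovich, G. Teschl, Inverse eigenvalue problems for perturbed
spherical Schr\"odinger operators. Inverse Problems 26 (2010), 105013.

\bibitem[PT]{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory. Academic Press, Boston, 1987.

\bibitem[RS1]{RS0} W. Rundell, P. E. Sacks, Reconstruction techniques for classical inverse
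Sturm--Liouville problems. Math. Comp. 58 (1992), 161--183.

\bibitem[RS2]{RS} W. Rundell, P. E. Sacks, Reconstruction of a radially symmetric potential from two
spectral sequences. J. Math. Anal. Appl. 264 (2001), 354--381.

\bibitem[S]{S} F. Serier, The inverse spectral problem for radial Schr\"odinger operators on
$[0,1]$. J. Differential Equations 235 (2007), 101--126.

\bibitem[W]{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed. Cambridge
University Press, 1944.

\end{thebibliography}

\end{document}
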